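\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ps}[1]{[\![#1]\!]}
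\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{On constant terms satisfying\\ differential equations of small order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zagier asked which P-finite sequences are constant terms of powers of a Laurent polynomial. Bostan, Straub and Yurkevich gave the answer for sequences with a rational generating function. Working over $\CC$ or $\overline{\QQ}$, we give it for all sequences whose generating function is transcendental and satisfies a differential equation of order two. A diagonal of this kind is a constant term if and only if it satisfies congruences of Lucas type, and all such sequences come from one explicit family with ten parameters. In arbitrary order, we show that a transcendental series $\sum\ct[P^n]t^n$ has irreducible, integral and self-dual monodromy. In order three it must be modular, of one of ten levels.
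\end{abstract}

\section{Introduction}

A \emph{P-finite} sequence, that is, a solution of a linear recurrence with polynomial coefficients, usually has large denominators. When it does not, one looks for a formula that shows why. For instance, the numbers $1,3,19,147,\dots$ in Ap\'ery's work on $\zeta(2)$ are defined by
\[
(n+1)^2A(n+1)=(11n^2+11n+3)A(n)+n^2A(n-1),
\]
and they are integers because
\begin{equation}\label{eq:apery}
A(n)=\ct\left[\left(\frac{(1+x)(1+y)(1+x+y)}{xy}\right)^{n}\right],
\end{equation}
where $\ct$ denotes the constant term. Formulas of this shape also account for strong congruences \cite{SvS15}.

\begin{definition}
A sequence $A(n)$ is a \emph{constant term} if $A(n)=\ct[P^nQ]$ for all $n\ge0$, for some Laurent polynomials $P,Q\in\CC[x_1^{\pm1},\dots,x_d^{\pm1}]$ and some $d$.
\end{definition}

If the $A(n)$ are algebraic numbers, then $P$ and $Q$ can be taken with algebraic coefficients, by the Nullstellensatz. In \cite{BSY23} the coefficients are required to be rational. Our necessary conditions apply to that notion as well, but our constructions may need a number field.

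The generating function of a constant term is a \emph{diagonal}: it has the form $\sum c_{n,\dots,n}t^n$ for a rational power series $\sum c_{\boldsymbol n}\boldsymbol x^{\boldsymbol n}$. The following question is due to Zagier \cite[p.~769, Question~2]{Zag18} for $Q=1$, and to Bostan, Straub and Yurkevich \cite{BSY23} in general.

\begin{question}\label{Q}
Which P-finite sequences, and in particular which diagonals, are constant terms? Which are linear combinations of constant terms?
\end{question}

Both parts are answered in \cite{BSY23} for rational generating functions. For transcendental ones, the published results concern particular examples. The series ${}_2F_1(\frac1m,1-\frac1m;1;t)$ gives a constant term only for $m=2,3,4,6$ \cite[Lemma~6.4]{BSY23}. Zagier explained how to represent his six sporadic Ap\'ery-like sequences \cite[\S7]{Zag09}, and Gorodetsky \cite{Gor23} found representations of all fifteen sporadic sequences by a computer search. Mirror symmetry supplies many more examples \cite{CCGK16}.

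The \emph{order} of a power series is the least order of a nonzero homogeneous linear differential equation over $\CC(t)$ that it satisfies. We answer Question~\ref{Q} for transcendental series of order two, the class which contains \eqref{eq:apery} and Zagier's sequences. The answer involves one family of series and one family of congruences.

A \emph{Weierstrass pair} consists of polynomials $c_4,c_6\in\CC[t]$ with $c_4(0)=c_6(0)=1$ and $c_4^3\ne c_6^2$. We attach to it the power series
\begin{equation}\label{eq:Phi}
\Phi_{c_4,c_6}(t)=c_4^{-1/4}\;{}_2F_1\!\left(\frac1{12},\frac5{12};1;1-\frac{c_6^2}{c_4^3}\right).
\end{equation}
For the congruences, we consider sequences with values in a finitely generated ring $R\subset\CC$. We write $\pp$ for a maximal ideal of $R$ and $p$ for the characteristic of the finite field $R/\pp$. ``Almost all $\pp$'' means all $\pp$ not containing some fixed nonzero element. We say that $A(n)$ has the \emph{multiplier} $B(n)$ if, for each $k\ge0$ and for almost all $\pp$ (depending on $k$),
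\begin{equation}\label{eq:mult}
A(pn+k)\equiv A(k)\,B(n)^p \pmod{\pp}\qquad\text{for all } n\ge0 .
\end{equation}
We say that $A(n)$ satisfies the \emph{Lucas congruences} modulo $\pp$ if \eqref{eq:mult} holds with $B=A$ for all $0\le k<p$. For rational sequences, \eqref{eq:mult} just says that $A(pn+k)\equiv A(k)B(n)$ modulo all large primes~$p$.

We first state the answer in Zagier's setting $Q=1$.

\begin{theorem}\label{thm:Q1}
Let $F=\sum A(n)t^n$ be transcendental of order two. The following are equivalent:
\begin{enumerate}
\item $A(n)=\ct[P^n]$ for a Laurent polynomial $P$.
\item $F$ is a diagonal and $A(n)$ satisfies the Lucas congruences modulo almost all $\pp$.
\item $F=\Phi_{c_4,c_6}$ for a Weierstrass pair with $\deg c_4\le4$ and $\deg c_6\le6$.
\end{enumerate}
In that case $P$ can be taken in two variables.
\end{theorem}

The series in (c) depend on ten parameters, and membership in this family is decidable (Remark~\ref{rem:algo}). Our main result covers arbitrary $Q$ and linear combinations.

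\begin{theorem}\label{thm:main}
Let $F=\sum A(n)t^n$ be transcendental of order two. The following are equivalent:
\begin{enumerate}
\item $A(n)$ is a constant term.
\item $A(n)$ is a linear combination of constant terms.
\item $F$ is a diagonal and $A(n)$ has a multiplier.
\item There are a Weierstrass pair with $\deg c_4\le4$ and $\deg c_6\le6$, and finitely many constants $a_{ij}$ with $i,j\ge0$, such that
\[
A(n)=\sum_{i\ge0,\ 0\le j\le n}a_{ij}\binom nj B(n+i-j),\qquad\text{where}\quad \sum_{n\ge0}B(n)t^n=\Phi_{c_4,c_6}.
\]
\end{enumerate}
In that case $P$ and $Q$ can be taken in three variables.
\end{theorem}

The necessity of \eqref{eq:mult} was observed in \cite{BSY23}. Theorem~\ref{thm:main} says that for transcendental diagonals of order two there is no other obstruction. For integer sequences of at most geometric growth, Christol's conjecture \cite{Chr90} predicts that the diagonal hypothesis in (c) is automatic. We do not use that conjecture.

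In higher order we prove necessary conditions only. They hold for every Laurent polynomial, with no assumption of nondegeneracy.

\begin{theorem}\label{thm:structure}
Suppose that $F=\sum\ct[P^n]t^n$ is transcendental, and let $d$ be the dimension of the smallest face of the Newton polytope of $P$ containing the origin. Then the monodromy of the minimal differential equation of $F$ is irreducible, and it preserves a lattice and a nondegenerate $(-1)^{d-1}$-symmetric form. The local monodromy at $t=0$ has exactly one unipotent Jordan block of size $d$, and no larger block.
\end{theorem}

For squarefree $N$, let $\Gamma_0(N)^+$ be the extension of $\Gamma_0(N)$ by all Atkin--Lehner involutions, and let $X_0(N)^+$ be its modular curve.

\begin{theorem}\label{thm:modular}
Suppose that $F=\sum\ct[P^n]t^n$ is transcendental. Assume that $F$ has order three and put $k=2$, or assume that its minimal equation is the $k$-th symmetric power of an equation of order two. Then there are a squarefree $N$ and a nonconstant morphism $\varphi\colon\PP^1\to X_0(N)^+$, given near $t=0$ by a series $q=q(t)$ with $q(0)=0$, such that:
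\begin{enumerate}
\item for every modular form $g$ of weight $2km$ on $\Gamma_0(N)^+$, the series $g(q(t))/F(t)^{2m}$ is a polynomial of degree at most $2m$;
\item $\displaystyle k\cdot\deg\varphi\cdot\prod_{\ell\mid N}\frac{\ell+1}2\le12$, where $\ell$ runs over primes.
\end{enumerate}
In particular, in order three we have $N\in\{1,2,3,5,6,7,10,11,14,15\}$.
\end{theorem}

The closest earlier results start from modular data. Golyshev \cite{Gol05} classified the Kummer pullbacks of modular equations that are of his type D3. Beukers, Tsai and Ye \cite{BTY24} gave sufficient conditions for the expansion of a modular form of weight one or two to satisfy the Lucas congruences. Here the elliptic or modular origin is a conclusion.

\medskip
Section~\ref{sec:cong} collects consequences of \eqref{eq:mult}. In Section~\ref{sec:ell} we study the series \eqref{eq:Phi} and construct Laurent polynomials. In Section~\ref{sec:diag} we attach an abelian scheme to any transcendental diagonal of order two, and show that a multiplier forces it to be an elliptic surface. Theorems~\ref{thm:Q1} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:structure} and~\ref{thm:modular} in Section~\ref{sec:higher}.

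We enlarge $R$ without comment so that it contains all constants in use. A set of ideals $\pp$ is \emph{dense} if its intersection is zero. Both ``dense'' and ``almost all'' are preserved when $R$ is enlarged. Constants implied by $O(\cdot)$ do not depend on $\pp$. We identify a sequence with its generating function.

\section{Sequences with a multiplier}\label{sec:cong}

We begin with the congruence from \cite[Lemma~3.1]{BSY23}.

\begin{lemma}\label{lem:ct}
The sequence $\ct[P^nQ]$ has the multiplier $\ct[P^n]$.
\end{lemma}

\begin{proof}
Modulo $\pp$, all exponents in $(P^n)^p$ are divisible by $p$, and its constant term is $\ct[P^n]^p$. If $p$ is large, no nonzero exponent vector of $P^kQ$ is divisible by $p$.
\end{proof}

\begin{lemma}\label{lem:sum}
A nonzero linear combination of constant terms is a sum $A_1+\dots+A_r$ of linearly independent sequences with pairwise distinct multipliers of the form $B_j(n)=\ct[P_j^n]$.
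\end{lemma}

\begin{proof}
Group the terms that have the same multiplier, and discard the groups with sum zero. Suppose that $\sum_{j\le s}a_jA_j=0$ is a shortest linear relation, so that $s\ge2$. Evaluating it at $pn+k$ and at $k$ gives
\[
\sum_{j=2}^s a_j\bigl(B_j(n)-B_1(n)\bigr)^pA_j(k)\equiv0 \pmod\pp .
\]
The sequences $A_2,\dots,A_s$ are independent. So are their restrictions to a suitable finite set of indices $k$, modulo almost all $\pp$. Hence $B_2=B_1$, a contradiction.
\end{proof}

The next lemma identifies the multipliers up to rational factors.

\begin{lemma}\label{lem:ratio}
Let $\Phi,\Psi\in1+tR\ps t$. Suppose that $\Phi\equiv h\Psi^p$ for a dense set of $\pp$, with polynomials $h$ of degree $O(p)$. Let $F=u\Phi+v\Phi'$ with $u,v\in\CC(t)$. If $F$ is a sum of linearly independent sequences $A_1,\dots,A_r$ with multipliers $B_1,\dots,B_r$, then $B_j\in\CC(t)\Psi$ for all $j$.
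\end{lemma}

\begin{proof}
For $0\le k<p$ and a Laurent series $g=\sum g_nt^n$ over $R/\pp$, put $\Lambda_kg=\sum g_{pn+k}^{1/p}t^n$. Then $\Lambda_k(gw^p)=w\Lambda_kg$. Let $\delta\in\CC[t]$ be a common denominator of $u$ and $v$. Since $F\equiv(uh+vh')\Psi^p$, the series
\[
\delta\,\Psi^{-1}\Lambda_kF\equiv\Lambda_k\bigl(\delta^p(uh+vh')\bigr)
\]
is a polynomial of degree at most some constant $C$. On the other hand, $\Lambda_kF\equiv\sum_jA_j(k)^{1/p}B_j$. Choose $r$ indices $k$ for which the matrix $(A_j(k))$ is invertible, and solve for the $B_j$. We find that $\delta B_j/\Psi$ is a polynomial of degree at most $C$ modulo a dense set of $\pp$. The same is therefore true over $\CC$.
\end{proof}

In \eqref{eq:mult} the index $k$ is fixed while $p$ grows. A recurrence can propagate the congruence to all $k<p$. We write $F_{<p}=\sum_{k<p}A(k)t^k$.

\begin{lemma}\label{lem:factor}
Let $F\neq0$ have the multiplier $B$. Suppose that $LF=0$, where $L$ is a Fuchsian operator with integer exponents at $0$ and with no nonzero solution in $\CC[t^{\pm1}]$. Then $F\equiv F_{<p}\,B^p$ modulo almost all $\pp$.
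\end{lemma}

\begin{proof}
Write $L=\sum_{i=0}^sq_i(\theta)t^i$, where $\theta=t\frac{d}{dt}$ and $q_0$ is monic with integer roots. Thus $\sum_iq_i(n)A(n-i)=0$. Let $\kappa\ge s$ bound the absolute values of these roots, and take $p>2\kappa$. We work modulo $\pp$. For $0\le k<p$, the coefficient of $t^{pn+k}$ in $E=F-F_{<p}B^p$ is
\[
A(pn+k)-A(k)B(n)^p .
\]
For almost all $\pp$ it vanishes whenever $k\le\kappa$. As a function of $k$ it satisfies the recurrence, and $q_0(k)\not\equiv0$ for $\kappa<k<p-\kappa$. So it vanishes for all $k<p-\kappa$. It also vanishes for $n=0$, because \eqref{eq:mult} forces $B(0)=1$. In particular $E=O(t^{2p-\kappa})$.

The operator $L$ commutes with $B^p$, so $LF_{<p}=-B^{-p}LE=O(t^{2p-\kappa})$. But $LF_{<p}$ has degree less than $p+s$. Hence $LF_{<p}=0$ and $LE=0$. If $E\neq0$, then $E=t^{pn}(E_0+O(t^{p-\kappa}))$ for some $n$ and some nonzero $E_0$ in the span of $t^{-\kappa},\dots,t^{-1}$. Comparing degrees again gives $LE_0=0$. This is impossible for almost all $\pp$, since $L$ is injective on that span over $\CC$.
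\end{proof}

\section{Periods of elliptic surfaces}\label{sec:ell}

We refer to \cite{SS19} for the theory of elliptic surfaces. A Weierstrass pair defines the elliptic surface
\[
y^2=x^3-27c_4(t)x-54c_6(t),
\]
which has a multiplicative fibre at $t=0$. The pair is \emph{minimal} if no $c\in\CC$ has $\ord_cc_4\ge4$ and $\ord_cc_6\ge6$. Every elliptic curve over $\CC(t)$ with multiplicative reduction at $0$ comes from a minimal pair.

Let $E_k$ be the normalized Eisenstein series of weight $k$. The Tate parameter $q\in tR\ps t$ is defined by $E_6(q)^2/E_4(q)^3=c_6^2/c_4^3$. The classical identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1-E_6^2/E_4^3)$ shows that $\Phi=\Phi_{c_4,c_6}$ satisfies
\begin{equation}\label{eq:E46}
E_4(q)=c_4\Phi^4,\qquad E_6(q)=c_6\Phi^6 .
\end{equation}
Hence $\Phi\in R\ps t$. Up to a constant factor, $\Phi$ is the only period of $dx/y$ that is single-valued near $t=0$. The monodromy of the periods is semisimple and is a nontrivial unipotent matrix at $0$, so it is irreducible.

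For $p\ge5$, write $E_{p-1}=\mathsf A_p(E_4,E_6)$. The polynomial $\mathsf A_p$ has $p$-integral coefficients, and modulo $p$ it has no repeated factor \cite{SD73}. Its reduction is the Hasse invariant \cite[\S2.1]{Kat73}. We put $H=\mathsf A_p(c_4,c_6)\bmod\pp$. The first part of the following lemma is the mechanism used in \cite{BTY24}.

\begin{lemma}\label{lem:hasse}
Fix $c\in\CC\cup\{\infty\}$. For almost all $\pp$ we have $\Phi\equiv H\Phi^p$ and
\[
\ord_cH=p\,\min\left(\tfrac14\ord_cc_4,\ \tfrac16\ord_cc_6\right)+O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:E46}, $H\Phi^{p-1}\equiv E_{p-1}(q)\equiv1$. Over $\overline{\mathbb F}_p$, the polynomial $H$ is a constant times $c_4^ac_6^b\prod_{i=1}^m(c_4^3-\lambda_ic_6^2)$, where $a,b\le1$, $m=p/12+O(1)$, and the $\lambda_i$ are distinct and nonzero. Each of the $m$ factors is a nonzero polynomial of bounded degree. All but at most one of them have order exactly $\min(3\ord_cc_4,2\ord_cc_6)$ at $c$.
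\end{proof}

To compare periods with constant terms we use a standard residue argument; compare \cite{DK98}. Let $T=(\CC^*)^d$ with $d\ge2$, and let $\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}$.

\begin{lemma}\label{lem:tube}
Let $X$ be a smooth projective compactification of $T$ on which the Laurent polynomial $P$ extends to a morphism $f\colon X\to\PP^1$. Suppose that the poles of $\Omega$ are simple and lie in $f^{-1}(\infty)$. Then $\sum_n\ct[P^n]z^{-n-1}$ is a period of the holomorphic form $\Omega/df$ on the fibre $X_z=f^{-1}(z)$.
\end{lemma}

\begin{proof}
For large $z$, the series equals $(2\pi i)^{-d}\int_\Gamma\Omega/(z-f)$, where $\Gamma$ is the compact torus. The integrand is regular on $X\setminus X_z$, and its residue along $X_z$ is $\pm\Omega/df$. The map $H^d(X,\QQ)\to H^d(T,\QQ)$ is zero, since the weights are $d$ and $2d$. So $\Gamma$ vanishes in $H_d(X,\QQ)$. By the Gysin sequence, its class in $X\setminus X_z$ is the tube over a rational cycle on $X_z$. Leray's residue formula gives the claim.
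\end{proof}

The next result is the existence half of our classification. For Ap\'ery-like sequences the idea goes back to \cite{SB85,Zag09}, and it is familiar from mirror symmetry for del Pezzo surfaces.

\begin{proposition}\label{prop:exist}
If $\deg c_4\le4$ and $\deg c_6\le6$, then $\Phi_{c_4,c_6}=\sum\ct[P^n]t^n$ for a Laurent polynomial $P$ in two variables.
\end{proposition}

\begin{proof}
In the coordinate $z=1/t$, the surface has the equation
\begin{equation}\label{eq:zmodel}
y^2=x^3-27\tilde c_4(z)x-54\tilde c_6(z),\qquad \tilde c_4=z^4c_4(1/z),\quad\tilde c_6=z^6c_6(1/z).
\end{equation}
It is minimal at every $c\in\CC$, for otherwise $\tilde c_4=(z-c)^4$ and $\tilde c_6=(z-c)^6$, so that $c_4^3=c_6^2$. Hence the relatively minimal model $X$ is a rational elliptic surface. The form $dz\wedge dx/y$ has divisor $-D$, where $D$ is the fibre over $z=\infty$, a cycle of rational curves.

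By \cite[Proposition~1.3]{GHK15}, after blowing up some nodes of $D$, such a pair $(X,D)$ is obtained from a smooth toric surface with its toric boundary by blowing up smooth points of the boundary. Thus $X\setminus D$ contains a torus $T=(\CC^*)^2$, on which $dz\wedge dx/y$ is a constant multiple of $\Omega$. The restriction of $z$ to $T$ is a Laurent polynomial $P$.

By Lemma~\ref{lem:tube}, $\sum\ct[P^n]z^{-n-1}$ is a period of $dx/y$ on \eqref{eq:zmodel}. It is single-valued near $z=\infty$, so it is a multiple of $z^{-1}\Phi_{c_4,c_6}(1/z)$. Both series begin with $z^{-1}$.
\end{proof}

\begin{example}
The Ap\'ery numbers \eqref{eq:apery} correspond to
\[
c_4=1-12t+14t^2+12t^3+t^4,\qquad c_6=(1+t^2)(1-18t+74t^2+18t^3+t^4).
\]
Here $c_4^3-c_6^2=1728\,t^5(1-11t-t^2)$ and $c_4^{-1/4}=1+3t+19t^2+147t^3+\cdots$.
\end{example}

\section{Diagonals of order two}\label{sec:diag}

We use the theory of variations of mixed Hodge structure, for which we refer to \cite{PS08,Sai90}. In particular we need the following three facts.
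\begin{itemize}
\item[(H1)] A polarizable integral variation of pure Hodge structure on a smooth curve is semisimple as a local system, and the Lie algebra of its algebraic monodromy group is semisimple \cite[4.2.6, 4.2.9]{Del71}.
\item[(H2)] Its complexification is an orthogonal sum of complex subvariations that are irreducible as local systems. An irreducible local system carries at most one polarizable complex variation, up to a shift of the Hodge types \cite[1.13]{Del87}.
\item[(H3)] For an admissible graded-polarizable integral variation of mixed Hodge structure $\HH$, the connected algebraic monodromy group is normal in the generic Mumford--Tate group \cite[Theorem~1]{And92}. Its Lie algebra is therefore a subvariation of $\End\HH$.
\end{itemize}

We first recall Christol's description of diagonals as periods \cite{Chr85}. Let $F$ be the diagonal of $a/b$, where $a,b\in\CC[x_0,\dots,x_m]$ and $b(0)\ne0$. Put $Z_t=\{x_0\cdots x_m=t,\ b\ne0\}$. For small $t\neq0$,
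\begin{equation}\label{eq:diagperiod}
F(t)=\frac1{(2\pi i)^m}\int_{\gamma}\frac ab\,\frac{dx_1\cdots dx_m}{x_1\cdots x_m},\qquad\gamma=\{|x_0|=\dots=|x_m|\}\subset Z_t .
\end{equation}
Over a Zariski open set $S\subset\CC^*$, the groups $H_m(Z_t,\QQ)(-m)=H^m_c(Z_t,\QQ)$ form a variation $\HH$ as in (H3). Its Hodge types $(i,j)$ satisfy $i,j\ge0$. Let $V$ be the span of the analytic continuations of $F$. It is a subquotient of $\HH_\CC$. Periods have moderate growth, so the minimal equation of $F$ is Fuchsian with solution space $V$.

\begin{proposition}\label{prop:log}
If the diagonal $F$ is transcendental, then the local monodromy of $V$ at $t=0$ is not semisimple.
\end{proposition}

\begin{proof}
Let $\HH_{\lim}$ be the limit mixed Hodge structure at $0$. Its types again satisfy $i,j\ge0$. The cycle $\gamma$ generates the top homology of the Milnor fibre of $x_0\cdots x_m$ at the origin, which is $\QQ(m)$. The inclusion of the Milnor fibre induces a morphism of mixed Hodge structures, so $\gamma\in\HH_{\lim}$ is of type $(0,0)$.

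After passing to a finite cover of $S$, the algebraic monodromy group is connected and the local monodromy is $\exp\cN$ with $\cN$ nilpotent. Let $\fg$ be the Lie algebra of this group, and let $W$ be the weight filtration of the variation $\End\HH$. Then $\fg=W_0\fg$, and $\gr^W_0\fg$ is semisimple by (H1). By (H3), $\fg$ has a limit mixed Hodge structure, and its action on $\HH_{\lim}$ is a morphism. The element $\cN$ has type $(-1,-1)$. So the ideal $\fn\subset\fg$ that it generates is a mixed Hodge substructure of the limit.

The local system $\gr^W_k(\fg/\fn)$ is a quotient of $\gr_k^W\fg$, hence a direct summand by (H1), and $\cN$ acts on it by zero. The limit weights on $\gr_k^W\fg$ are given by the monodromy filtration of $\cN$ centred at $k$, which respects direct sums. Therefore the limit of $\gr^W_k(\fg/\fn)$ is pure of weight $k$. In particular, the limit of $\fg/\fn$ has weights $\le0$.

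Let $Y\subset\HH_{\lim}$ be the $\fg$-module generated by $\gamma$, and let $\overline Y=Y/\fn Y$. This is a quotient of a sum of tensor powers of $\fg/\fn$, so it has weights $\le0$. It is also a subquotient of $\HH_{\lim}$. Hence it is of type $(0,0)$.

The image $\mathfrak r$ of $\fg/\fn$ in $\End\overline Y$ is thus of type $(0,0)$, and so it is a quotient of $\gr_0^W\fg$. We identify $\mathfrak r$ with an ideal of this semisimple Lie algebra. Such an ideal is a subvariation, since the Hodge structure is given by a connected group of automorphisms. Its Hodge filtration has the same dimensions as in the limit, so $\mathfrak r$ is a variation of type $(0,0)$. Its monodromy preserves a lattice and a definite form, and is therefore finite. This means $[\mathfrak r,\mathfrak r]=0$, so $\mathfrak r=0$. We have proved that $\fg\gamma\subset\fn Y$.

Now suppose that $\cN$ acts by zero on $V$. Then so does $\fn$. The period map \eqref{eq:diagperiod} is equivariant and sends $Y$ into $V$, so $\fg F=0$. Thus $F$ has finitely many branches, and it is algebraic.
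\end{proof}

The passage from a local system of rank two to an abelian scheme in the next proof follows Corlette and Simpson \cite{CS08}.

\begin{proposition}\label{prop:abelian}
Let $F$ be a transcendental diagonal of order two. There are a number field $K$ and series $\Phi_\sigma\in1+tR\ps t$, indexed by the embeddings $\sigma\colon K\to\CC$, with these properties:
\begin{enumerate}
\item the $\Phi_\sigma$ have order two and pairwise non-isomorphic monodromy representations;
\item $F=u\Phi_\iota+v\Phi_\iota'$ for one embedding $\iota$ and some $u,v\in\CC(t)$;
\item for each $\sigma$ there is a dense set of $\pp$ for which $\Phi_\iota\equiv h\Phi_\sigma^p$, with polynomials $h$ of degree $O(p)$;
\item if $K=\QQ$, then $\Phi_\iota=\Phi_{c_4,c_6}$ for a minimal Weierstrass pair.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:log}, the local monodromy of $V$ at $0$ is a Jordan block. It fixes $F$, so it is unipotent and $\CC F$ is its only stable line. Since $F$ generates $V$, the local system $V$ is irreducible. By (H1) it is a summand of $\WW_\CC$, for an irreducible rational local system $\WW\subset\gr^W\HH$.

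Let $K$ be the centre of the division algebra $\End\WW$, and let $e^2$ be the dimension of this algebra over $K$. Then $\WW_\CC=\bigoplus_\sigma V_\sigma^{\oplus e}$, where the $V_\sigma$ are the pairwise non-isomorphic Galois conjugates of $V=V_\iota$. The space $\cN\WW$ has dimension $e$ over $K$ and is a module over $\End\WW$. Hence $e=1$.

\emph{The abelian scheme.} By (H2), each $V_\sigma$ carries a polarizable complex variation. It has two Hodge types, since it is not unitary. They are consecutive, by Griffiths transversality and irreducibility. We number them $(-1,0)$ and $(0,-1)$. The uniqueness in (H2) shows that the resulting variation on $\WW_\CC$ is real, and that every flat bilinear form is compatible with it. The polarizations thus form a nonempty open subset of the flat real alternating forms, and one of them is rational. As $\WW$ contains a lattice, it is the first homology of an abelian scheme over $S$ \cite[4.4.3]{Del71}. This scheme has relative dimension $[K:\QQ]$, and an order $\mathcal O\subset K$ acts on it.

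Let $\mathcal G$ be the identity component of its N\'eron model over $\PP^1$. The bundle of invariant differentials of $\mathcal G$ is a sum of line bundles $L_\sigma$, with $\mathcal O$ acting on $L_\sigma$ through $\sigma$. Choose a generator $\omega_\sigma$ of $L_\sigma$ over the affine $t$-line. Its periods form a copy of $V_\sigma$.

The monodromy at $0$ is unipotent and $\cN$ has rank $[K:\QQ]$, so the fibre $\mathcal G_0$ is a torus. We spread out all these data over $R$, with $\mathcal G_0$ split. By the rigidity of tori \cite[Exp.~IX, \S3]{SGA3}, the formal completion of $\mathcal G$ along $t=0$ is the constant torus $\mathcal G_0$, uniquely and hence $\mathcal O$-equivariantly. On this completion we have
\[
\omega_\sigma=\Phi_\sigma(t)\,\xi_\sigma,\qquad\Phi_\sigma\in1+tR\ps t,
\]
where $\xi_\sigma$ is an $R$-linear combination of the forms $d\chi/\chi$, with $\chi$ a character.

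Analytically, the constant torus is the quotient of $\operatorname{Lie}\mathcal G$ by the cycles invariant under the local monodromy. So $\Phi_\sigma$ is, up to a constant, the single-valued period of $\omega_\sigma$. This proves (a). It also proves (d), because the N\'eron differential of an elliptic curve is $dx/y$ on a minimal equation. A suitable isomorphism from the periods of $\omega_\iota$ to $V$ sends $\Phi_\iota$ to $F$. By Cramer's rule and moderate growth it has the form $u+v\frac d{dt}$ with $u,v$ rational. This proves (b).

\emph{The congruence.} Fix $\sigma$. By Chebotarev's theorem, there is a dense set of $\pp$ with $\sigma(\alpha)^p\equiv\iota(\alpha)$ for all $\alpha\in\mathcal O$. We may assume that the embeddings remain distinct modulo $\pp$. The Verschiebung of $\mathcal G\bmod\pp$ induces a map of vector bundles $\bigoplus L_\tau\to\bigoplus L_\tau^{\otimes p}$ that commutes with $\mathcal O$. Since $\alpha$ acts on $L_\tau^{\otimes p}$ by $\tau(\alpha)^p$, it sends $L_\iota$ to $L_\sigma^{\otimes p}$. Thus $\omega_\iota\mapsto h\,\omega_\sigma^{\otimes p}$, where $h$ is a polynomial of degree at most $p\deg L_\sigma-\deg L_\iota$. On a split torus the Verschiebung is the identity, so $\xi_\iota\mapsto c\,\xi_\sigma^{\otimes p}$ with a constant $c\ne0$. Hence $c\,\Phi_\iota\equiv h\Phi_\sigma^p$.
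\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $F$ be a transcendental diagonal of order two which is a sum of linearly independent sequences with multipliers $B_1,\dots,B_r$. Then there is a minimal Weierstrass pair whose series $\Phi$ satisfies $F\in\CC(t)\Phi+\CC(t)\Phi'$ and $B_j\in\CC(t)\Phi$ for all $j$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ratio} and Proposition~\ref{prop:abelian}, the nonzero series $B_j$ lies in $\CC(t)\Phi_\sigma$ for every $\sigma$. So all $\Phi_\sigma$ have the same monodromy, and $K=\QQ$.
\end{proof}

\begin{example}
For ${}_2F_1(\frac1m,1-\frac1m;1;t)$, the traces of the monodromy generate $K=\QQ(\cos\frac{2\pi}m)$. This is $\QQ$ exactly for $m=2,3,4,6$, which explains the list in \cite[Lemma~6.4]{BSY23}.
\end{example}

\section{Sequences of order two that are constant terms}\label{sec:main}

We first show that a multiplier bounds the degrees of $c_4$ and $c_6$. This is enough for Theorem~\ref{thm:Q1}. We then determine the possible $u$ and $v$, which gives Theorem~\ref{thm:main}.

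\begin{proposition}\label{prop:degree}
Let $\Phi$ be the series of a minimal Weierstrass pair, and let $F=u\Phi+v\Phi'$ be a nonzero power series, with $u,v\in\CC(t)$. If $F$ has a multiplier $B$, then $B=\Phi$, $\deg c_4\le4$ and $\deg c_6\le6$. Moreover, $F\equiv F_{<p}\Phi^p$ for almost all $\pp$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:hasse} and~\ref{lem:ratio}, $B=\rho\Phi$ with $\rho\in\CC(t)$ and $\rho(0)=1$. The monodromy of $\Phi$ is irreducible. So $F$ has the same monodromy, and $\Phi=u_1F+v_1F'$ with $u_1,v_1\in\CC(t)$. In particular Lemma~\ref{lem:factor} applies, and $F\equiv F_{<p}\rho^p\Phi^p$. Comparing with $\Phi\equiv H\Phi^p$, we obtain
\[
H\equiv(u_1F_{<p}+v_1F_{<p}')\,\rho^p .
\]
As $F_{<p}$ is a polynomial of degree less than $p$, it follows that
\[
\ord_cH\ge p\ord_c\rho-O(1)\quad(c\in\CC),\qquad\ord_\infty H\ge p\,(\ord_\infty\rho-1)-O(1).
\]
We apply Lemma~\ref{lem:hasse} and let $p$ grow. By minimality, the first inequality gives $\ord_c\rho<1$. So $\rho$ has no finite zero, and $\ord_\infty\rho\ge0$. The second inequality gives
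\[
0<\max\left(\tfrac14\deg c_4,\ \tfrac16\deg c_6\right)\le1-\ord_\infty\rho .
\]
Hence $\ord_\infty\rho=0$, so $\rho=1$, and the degree bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q1}]
Under (a) or (b), $F$ is a diagonal and is its own multiplier. Corollary~\ref{cor:elliptic} and Proposition~\ref{prop:degree} then give (c). Conversely, (c) implies (a), with two variables, by Proposition~\ref{prop:exist}. It also gives $F\equiv HF^p$ with $\deg H\le p-1$, and this is equivalent to the Lucas congruences.
\end{proof}

\begin{remark}\label{rem:algo}
Suppose that $F$ is given by an operator $L$ over $\overline\QQ$ and initial terms. Condition (c) of Theorem~\ref{thm:Q1} says that $L$ is proportional to the Picard--Fuchs operator of $\Phi_{c_4,c_6}$ and that finitely many Taylor coefficients agree. Together with $c_4^3\ne c_6^2$, these are finitely many polynomial conditions on ten unknowns. Elimination therefore decides whether $A(n)$ has the form $\ct[P^n]$.
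\end{remark}

\begin{example}
Let $g\ne0$ be a polynomial with $g(0)=0$. The pair $(1,\,1-864g)$ is minimal, and by Gauss's quadratic transformation its series is the diagonal
\[
\sum_{n\ge0}\frac{(6n)!}{(3n)!\,(2n)!\,n!}\,g(t)^n .
\]
By Propositions~\ref{prop:exist} and~\ref{prop:degree}, its Taylor coefficients form a constant term if and only if $\deg g\le6$.
\end{example}

For general $Q$ we need a membership test for modules over the Weyl algebra $\mathcal D=\CC[z]\langle\partial\rangle$, where $\partial=d/dz$.

\begin{lemma}\label{lem:weyl}
Let $G_0\in\CC(\!(1/z)\!)$ be D-finite with minimal operator $L_0$, and let $M\in\CC(z)\langle\partial\rangle$. Suppose that for every $c\in\CC$ and every solution $w\in\CC\ps{z-c}$ of $L_0$ we have $Mw\in\CC\ps{z-c}$. Then $MG_0\in\mathcal DG_0$.
\end{lemma}

\begin{proof}
Let $\mathcal M=\CC(z)\langle\partial\rangle G_0$. The $\mathcal D$-module $\mathcal M/\mathcal DG_0$ is torsion over $\CC[z]$. By Kashiwara's lemma it is a direct sum of modules $\CC(\!(s)\!)/\CC\ps s$ with $s=z-c$. If $MG_0\notin\mathcal DG_0$, we get a $\mathcal D$-linear map $\phi\colon\mathcal M\to\CC(\!(s)\!)/\CC\ps s$ with $\phi(G_0)=0$ and $\phi(MG_0)\ne0$.

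The formula $\tilde\phi(g)=\lim_ns^n\phi(s^{-n}g)$ defines a $\CC[z]$-linear lift $\tilde\phi\colon\mathcal M\to\CC(\!(s)\!)$. Its commutator with $\partial$ is $\CC[z]$-linear with values in $\CC\ps s$, and so it vanishes, because $s\mathcal M=\mathcal M$. Hence $w=\tilde\phi(G_0)$ is a solution of $L_0$ in $\CC\ps s$ with $Mw\notin\CC\ps s$, contrary to the hypothesis.
\end{proof}

We also use a known case of Grothendieck's $p$-curvature conjecture \cite{CC85,Bos01,And04}: \emph{a rational differential on a curve over a number field is exact if it is exact modulo almost all primes.}

\begin{proposition}\label{prop:module}
In the situation of Proposition~\ref{prop:degree}, put $G=z^{-1}F(1/z)$ and $G_0=z^{-1}\Phi(1/z)$. Then $G\in\mathcal DG_0$.
\end{proposition}

\begin{proof}
Write $G=MG_0$ with $M\in\CC(z)\langle\partial\rangle$. Let $\tilde H=z^{p-1}H(1/z)$, the Hasse invariant of \eqref{eq:zmodel}. We have $G_0\equiv\tilde HG_0^p$ and $G\equiv z^{p-1}F_{<p}(1/z)\,G_0^p$. Therefore
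\begin{equation}\label{eq:poly}
M\tilde H\ \text{ is a polynomial in $z$, for almost all $\pp$.}
\end{equation}
We check the hypothesis of Lemma~\ref{lem:weyl} at a point $c\in\CC$. Since $L_0$ is Fuchsian, a solution $w\in\CC\ps{z-c}$ converges. It is a period of $dx/y$ on \eqref{eq:zmodel}, over a complex cycle invariant under the local monodromy. There are three cases.

\emph{The fibre at $c$ is additive.} Then the local monodromy has no eigenvalue $1$, so $w=0$.

\emph{The fibre at $c$ is multiplicative.} After rescaling by constants, $(\tilde c_4,\tilde c_6)$ is a Weierstrass pair in the variable $z-c$, and $w$ is a multiple of its series $\Psi$. By Lemma~\ref{lem:hasse}, $\Psi$ is congruent to a constant times $\tilde H\Psi^p$. By \eqref{eq:poly}, $M\Psi$ has no pole modulo almost all $\pp$, so it has no pole.

\emph{The fibre at $c$ is smooth.} Write \eqref{eq:zmodel} as $y^2=f(x,z)$. Reduction in de Rham cohomology gives
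\[
M\Bigl(\frac1y\Bigr)=\frac{\alpha+\beta x}y+\frac{\partial}{\partial x}\Bigl(\frac ry\Bigr),\qquad\alpha,\beta\in\CC(z),\quad r\in\CC(z)[x],
\]
since $M$ may be taken of order at most one. It suffices to show that $\alpha$ and $\beta$ are regular at $c$. Let $h_i(z)$ be the coefficient of $x^{p-1}$ in $x^if^{(p-1)/2}$, so that $h_0$ is the Hasse invariant $\tilde H$. We multiply the last identity by $y^p$, which commutes with all derivations modulo $\pp$, and take the coefficient of $x^{p-1}$. This gives
\[
M\tilde H\equiv\alpha h_0+\beta h_1 .
\]
Suppose that $(\alpha,\beta)$ has a pole at $c$, with leading coefficient $(\alpha_0,\beta_0)\ne(0,0)$. By \eqref{eq:poly}, $\alpha_0h_0(c)+\beta_0h_1(c)\equiv0$. The polynomial $(\alpha_0+\beta_0x)f(x,c)^{(p-1)/2}$ then has no term $x^{p-1}$. Its degree is less than $2p-1$, so it is a derivative. Dividing by $y^p$, we see that $(\alpha_0+\beta_0x)\,dx/y$ is exact on the curve $y^2=f(x,c)$ modulo almost all $\pp$.

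This property survives a sufficiently general specialization of $R$ into a number field, chosen so that the curve stays smooth and $(\alpha_0,\beta_0)$ stays nonzero. By the theorem quoted above, the specialized differential is exact. This is absurd, since $dx/y$ and $x\,dx/y$ form a basis of the de Rham cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). Assume (b). Then $F$ is a diagonal, and we decompose it as in Lemma~\ref{lem:sum}. By Corollary~\ref{cor:elliptic}, all multipliers $B_j$ lie in $\CC(t)\Phi$ for one minimal pair. Each $B_j=\ct[P_j^n]$ is its own multiplier, so Proposition~\ref{prop:degree} applied to $B_j$ gives $B_j=\Phi$. The $B_j$ are distinct, hence $r=1$ and (c) holds.

Assume (c). By Corollary~\ref{cor:elliptic} and Propositions~\ref{prop:degree} and~\ref{prop:module}, the degree bounds hold and $\sum A(n)z^{-n-1}$ is a finite linear combination of the series $\partial^jz^iG_0$. For $n\ge0$, the coefficient of $z^{-n-1}$ in $\partial^jz^iG_0$ is $(-1)^jj!\binom njB(n+i-j)$ if $j\le n$, and zero otherwise. This proves (d).

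Finally, assume (d). By Proposition~\ref{prop:exist}, $B(n)=\ct[P(x_1,x_2)^n]$ for some $P$. Then
\[
A(n)=\ct\Bigl[(P+x_3)^n\sum_{i,j}a_{ij}P^ix_3^{-j}\Bigr].\qedhere
\]
\end{proof}

\section{Constant terms of higher order}\label{sec:higher}

In this section the role of the congruences is played by a geometric fact: up to scaling, $\Omega$ is the only logarithmic form of top degree on a torus.

We use the norm estimates of Schmid \cite[Theorem~6.6]{Sch73}, in the form given in \cite[\S3]{Zuc79}. Let $\omega\ne0$ be a meromorphic section of the canonical extension of a polarized variation with quasi-unipotent monodromy, on a punctured disc with coordinate $s$. Then its Hodge norm satisfies
\begin{equation}\label{eq:norm}
\|\omega\|^2\asymp|s|^{2a}\,\bigl|\log|s|\bigr|^{b}\qquad(s\to0)
\end{equation}
for some $a\in\QQ$ and $b\in\ZZ$. If $a\in\ZZ$, then the local monodromy has a unipotent Jordan block of size at least $|b|+1$.

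\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Only the monomials on the smallest face containing the origin contribute to $\ct[P^n]$. We may therefore assume that $P$ has $d$ variables and that the origin is interior to its Newton polytope. We have $d\ge2$, since otherwise $F$ would be a finite sum of residues, hence algebraic.

Choose a smooth projective $X\supset T$ with simple normal crossing boundary, which dominates a smooth toric compactification, and on which $P$ extends to $f\colon X\to\PP^1$. Let $D$ be the reduced fibre over $\infty$, and let $U=X\setminus D$. The poles of $\Omega$ are simple, and each of them defines a monomial valuation. As the origin is an interior point, $P$ has a pole along every such divisor. Conversely, if $g\Omega$ is regular on $T$ with at most simple poles on $X$, then $g$ is regular on the toric compactification. Thus
\begin{equation}\label{eq:unique}
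H^0(X,K_X+D)=\CC\,\Omega .
\end{equation}
Let $S\subset\CC$ be the set of regular values of $f$, and let $\HH=R^{d-1}f_*\CC$ on $S$. By Lemma~\ref{lem:tube}, $G=z^{-1}F(1/z)$ is a period of $\omega=\Omega/df$.

\emph{Irreducibility.} Let $\mathcal L$ be the space of holomorphic sections $\eta$ of the Hodge bundle $\HH^{d-1,0}$ such that
\[
\int_S\|\eta\|^2(1+|z|)^{-\varepsilon}\,|dz\wedge d\bar z|<\infty\qquad\text{for all }\varepsilon>0 .
\]
By Fubini's theorem, this condition says that $\eta\wedge dz$ extends holomorphically to $U$ and has at most simple poles along $D$. So $\mathcal L=\CC\omega$ by \eqref{eq:unique}. Decompose $\HH$ as in (H2). The orthogonal projections onto the summands preserve $\mathcal L$, so $\omega$ lies in a single irreducible summand $\UU$. The solution space of the minimal equation of $G$ is then dual to $\UU$.

\emph{A block of size $d$.} Consider \eqref{eq:norm} at $z=\infty$. Since $\omega\in\mathcal L$, we have $a\ge1$. For some $c>0$ and all large $r$, the set $\{|P|<r\}$ contains all points of $T$ with $\max_i|\log|x_i||<c\log r$. Hence
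\[
\int_{|z|<r}\|\omega\|^2\,|dz\wedge d\bar z|\asymp\int_{|P|<r}|\Omega\wedge\overline\Omega|\gg(\log r)^d .
\]
This forces $a=1$ and $b\ge d-1$. So $\UU$ has a unipotent block of size at least $d$ at infinity. By the monodromy theorem, $\HH$ has no block of size larger than $d$.

\emph{Uniqueness of the block.} Let $\HH_1$ be the unipotent part of the limit mixed Hodge structure of $\HH$ at infinity, with logarithm of monodromy $\cN$. The number $\mu$ of its blocks of size $d$ is the dimension of the weight $2d$ part of $(\HH_1/\cN\HH_1)(-1)$. Let $U^*$ be a punctured neighbourhood of $D$. There are exact sequences of mixed Hodge structures
\[
0\to(\HH_1/\cN\HH_1)(-1)\to H^d(U^*),\qquad H^d(U)\to H^d(U^*)\to H_c^{d+1}(U),
\]
the first being the Wang sequence. The last group has weights at most $d+1<2d$. Therefore $\mu\le\dim\gr^W_{2d}H^d(U)\le\dim H^0(X,K_X+D)=1$.

So $\UU$ is the only irreducible local subsystem of $\HH$ with a unipotent block of size $d$ at infinity. It is thus stable under $\operatorname{Aut}\CC$, hence defined over $\QQ$, and it inherits a lattice. Its dual has such a block as well, so the cup product is nondegenerate on $\UU$.
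\end{proof}

We record one more consequence of the equality $\mathcal L=\CC\omega$. At a finite point $c$, the exponent $a$ in \eqref{eq:norm} cannot be positive, for then $\omega/(z-c)$ would lie in $\mathcal L$. Hence there is a constant $C$ such that
\begin{equation}\label{eq:lower}
\|\omega\|\gg\bigl|\log|z-c|\bigr|^{-C}\qquad(z\to c\in\CC).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
We keep the notation above. The Lie algebra $\fg$ of the monodromy of $\UU$ is semisimple by (H1), and it contains $\cN\ne0$. If $\UU$ has rank three, its invariant form is symmetric and $\fg_\CC=\mathfrak{so}_3$. So under either hypothesis $\fg_\CC=\mathfrak{sl}_2$, acting by the $k$-th symmetric power. As $\cN$ is rational, $\fg$ is split over $\QQ$, and we identify a rational fibre of $\UU$ with $\Sym^k(\QQ e_1\oplus\QQ e_2)$.

By (H3), the circle defining the Hodge structure normalizes $\fg$. It is not scalar, because the monodromy is infinite. Its image in $\mathrm{PGL}_2(\RR)$ is thus a compact torus, and $\omega$ is a vector of extreme weight. On the universal cover of $S$ we can therefore write
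\[
\omega=y\,(\tau e_1+e_2)^k,\qquad\|\omega\|^2=\mathrm{const}\cdot|y|^2(\operatorname{Im}\tau)^k,
\]
with $y$ and $\tau$ holomorphic. After changing the sign of $e_1$ if necessary, $\operatorname{Im}\tau>0$.

Each monodromy transformation normalizes $\fg$ and has determinant $\pm1$. So it acts by
\[
\tau\mapsto\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\qquad y\mapsto\pm(\gamma\tau+\delta)^ky,
\]
for a matrix in $\mathrm{SL}_2(\RR)$ that is proportional to a rational one. These matrices preserve a lattice in $\fg$, so they lie in a group commensurable with the modular group. By Helling's theorem \cite{Hel66}, any such group is conjugate under $\mathrm{GL}_2^+(\QQ)$ to a subgroup of $\Gamma_0(N)^+$ for some squarefree $N$. After this change of basis, $\tau$ defines a holomorphic map from $S$ to the open modular curve. By Picard's theorem it extends to a morphism $\varphi\colon\PP^1\to X_0(N)^+$.

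The group $\Gamma_0(N)^+$ has a single cusp, of width one. The local monodromy at $t=0$ is one unipotent Jordan block, so we may assume that it translates $\tau$ by a nonzero integer and fixes $y$. Then $q=e^{2\pi i\tau}$ is holomorphic at $t=0$ and vanishes there. The period $y$ is single-valued near $t=0$, so it is a constant multiple of $G$.

Let $g$ be a modular form of weight $2km$. The function $\Pi=g(\tau)/G^{2m}$ is single-valued and meromorphic on $S$, and
\[
|\Pi|=\mathrm{const}\cdot|g(\tau)|(\operatorname{Im}\tau)^{km}\,\|\omega\|^{-2m}.
\]
By \eqref{eq:lower}, it grows at most like a power of $|\log|z-c||$ at every $c\in\CC$. So $\Pi$ is entire. At infinity $\Pi=z^{2m}g(q)/F^{2m}$. Hence $\Pi$ is a polynomial in $z$ of degree at most $2m$, which proves (a).

Suppose that $g\ne0$ vanishes to order $\nu$ at the cusp. For a point $c$ above the cusp, let $e_c$ be the ramification index of $\varphi$. The same estimate shows that $\Pi$ vanishes to order at least $\nu e_c$ at each finite such $c$, while $\deg\Pi=2m-\nu e_\infty$. Therefore $\nu\deg\varphi\le2m$. Now take $g=\prod_{e\mid N}\Delta(e\tau)^k$, where $\Delta$ is the discriminant form. Here $2m=12\prod_{\ell\mid N}2$ and $\nu=k\prod_{\ell\mid N}(\ell+1)$, which proves (b).
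\end{proof}

\begin{remark}
By known modular parametrizations, all ten levels occur in order three. Multiplying by $\binom{2n}n$ the sequences
\[
\frac{(6n)!}{(3n)!\,(2n)!\,n!},\qquad\frac{(4n)!}{(2n)!\,n!^2},\qquad\frac{(3n)!}{n!^3},\qquad\eqref{eq:apery},\qquad\sum_j\binom nj^3
\]
gives the levels $1,2,3,5,6$. Cooper's sequences $s_7$ and $s_{10}$ give the levels $7$ and $10$ \cite{Gor23}. Mirrors of Fano threefolds of degrees $22$, $28$ and $30$ give the levels $11$, $14$ and $15$ \cite{Gol05,Gal18,CCGK16}.

We have not proved a converse to Theorem~\ref{thm:modular}. For a polynomial $g$ of degree six with $g(0)=0$, the series $\sum_n\frac{(6n)!}{(3n)!\,n!^3}g(t)^n$ satisfies its conclusion with $N=1$. We do not know whether, for general $g$, its coefficients form a constant term.
\end{remark}

\end{document}
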